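# Covering Polygons Approximately is Just as Hard, up to a Factor of Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minimum Convex Cover (MCC) asks for the fewest convex polygons whose union is a given polygon. Abrahamsen proved that the problem is $\exists\mathbb R$-complete for simple polygons, also when the pieces must be triangles. We show that both problems are $\exists\mathbb R$-hard even to approximate within some constant factor.

For polygons with holes we find the exact threshold. Approximating MCC within any factor below $2$ is $\exists\mathbb R$-hard, while approximating it within any factor above $2$ is in $\mathsf{NP}$. We also prove that requiring rational corners at most doubles the size of a minimum convex cover, and that this factor is optimal.

## 1 Introduction

A *convex cover* of a polygon $\mathcal P$ is a family of convex polygons, called *pieces*, whose union is $\mathcal P$. Pieces may overlap, and their corners may be arbitrary real points. The corners of $\mathcal P$ are rational.

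O'Rourke [11] showed that MCC is decidable, and his argument places it in $\exists\mathbb R$. Culberson and Reckhow [5] proved $\mathsf{NP}$-hardness for simple polygons. Abrahamsen [1] settled the exact problem by proving that MCC and Minimum Triangle Cover are $\exists\mathbb R$-complete for simple polygons.

On the approximation side, Eidenbenz and Widmayer [7] proved APX-hardness and gave an $O(\log n)$-approximation, which was accelerated in [8]. They also showed that pieces with corners in an explicit rational point set lose at most a factor of $3$. For simple polygons there is a constant-factor approximation [4]. Kleist and Scherzer [10] recently studied triangle covers; we have not been able to consult their full text.

The reduction in [1] only separates $k$ pieces from $k+1$. It leaves open whether nearly optimal covers always have short certificates. We determine how much must be lost before the problem drops into $\mathsf{NP}$.

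### 1.1 Existential theory of the reals

The class $\exists\mathbb R$ consists of the problems that reduce in polynomial time to the solvability of polynomial equations and inequalities over the reals. It contains $\mathsf{NP}$, and the inclusion is believed to be strict. We start from Stade's PCP theorem for this class.

**Theorem 1** (Stade [13]). *There is $\varepsilon_0>0$ for which the following is $\exists\mathbb R$-hard. Given constraints of the forms $\mathsf x=1$, $\mathsf x+\mathsf y=\mathsf z$ and $\mathsf x\mathsf y=1$ on variables in $[\frac12,2]$, distinguish satisfiable instances from* no-instances, *in which every assignment violates at least an $\varepsilon_0$-fraction of the constraints.*

Dorfer, Hahn, Kirn, Miltzow and Vogtenhuber [6] derived small constant gaps for collinearity and order type problems from this theorem. We know of no earlier $\exists\mathbb R$-hardness gap for polygon covering.

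### 1.2 Results

Our first result strengthens the main theorem of [1].

**Theorem 2.** *There is $\varepsilon>0$ such that, given a simple polygon $\mathcal P$ and an integer $k$, it is $\exists\mathbb R$-hard to distinguish whether $k$ triangles cover $\mathcal P$ or every convex cover has more than $(1+\varepsilon)k$ pieces.*

Let $\rho$-Gap-MCC be the problem of distinguishing whether a polygon, possibly with holes, has a convex cover of size $k$ or none of size at most $\rho k$.

**Theorem 3.** *$\rho$-Gap-MCC is $\exists\mathbb R$-hard for every $\rho<2$, and it is in $\mathsf{NP}$ for every $\rho>2$.*

**Corollary 4.** *A polygon with a convex cover of size $k$ has one of size at most $2k$ in which all corners are rational. For polygons with holes, no smaller constant has this property.*

### 1.3 Structure of the paper and basic techniques

From [1] we take two ideas: a variable is represented by an edge that turns about a corner of the polygon, and auxiliary pieces are forced by spikes. Section 2 collects these tools, and Section 3 proves Theorem 2.

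The obstacle to a large gap is that a piece can escape its constraints by being used twice. To reach the factor $2$, almost all pieces must be doubled in a no-instance, so every small constant fraction of the pieces must already encode a contradiction. Section 4 achieves this with a direct product and the density Hales–Jewett theorem. Alon [3] used that theorem earlier to construct planar point-line configurations.

Section 5 proves the matching upper bound by refining the rounding of [7].

## 2 Auxiliary problems and basic tools

We often choose rational parameters to be *generic* or *sufficiently small*. Each such choice must meet polynomially many semialgebraic conditions of constant complexity, and there is a constant number of successive rounds of choices. Suitable values therefore have polynomial bit length and can be found in polynomial time.

### 2.1 Inequality systems

Our systems have rational parameters $\lambda\in(0,1)$, $\beta\in(0,1]$ and $R\in(0,\frac1{100}]$. Each variable $\mathsf x$ is restricted to an interval $I(\mathsf x)\subseteq[-R,R]$, which may be a single point. We use two types of systems.

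* **Type S** has the inequalities $\pm(\frac{\mathsf x+\mathsf y}2-\mathsf z)\ge0$ and $\mathsf x-\mathsf y+b\mathsf x\mathsf y\ge0$, where $b\in\{\pm\beta,\pm2\beta\}$.
* **Type H** has the inequalities $\lambda\mathsf x+(1-\lambda)\mathsf y-\mathsf z\ge0$ and $\pm(\mathsf x+\mathsf y-b\mathsf x\mathsf y)\ge0$, where $b\in\{\beta,2\beta\}$.

Each left-hand side is monotone in each occurrence of a variable. The occurrence is *upper* if the left-hand side increases with it, and *lower* otherwise.

**Lemma 5.** *There are constants $\varepsilon_1>0$ and $d$ such that an instance $\Phi$ of Theorem 1 can be turned in polynomial time into a system $\Psi$ of either type in which each variable occurs at most $d$ times. The symbolic list of inequalities is independent of $\lambda,\beta,R$, and for all values of these parameters:*

* *if $\Phi$ is satisfiable, so is $\Psi$;*
* *if $\Phi$ is a no-instance, every assignment violates at least an $\varepsilon_1$-fraction of $\Psi$;*
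* *a rational solution of $\Psi$ yields one of $\Phi$.*

*Proof.* As in [12], give each occurrence of a variable its own copy, and join the copies by equalities along a bounded-degree graph of edge expansion at least $2$. Resetting all copies to their most common value does not increase the number of violations. A constant gap therefore remains.

Scale all variables by $\varrho=R/100$. We replace each constraint by $O(1)$ equations with private auxiliary variables, which again preserves a constant gap. Constants are variables with one-point intervals, and the other auxiliary variables have the interval $[-R,R]$. The equations have the forms
$$A(\mathsf x,\mathsf y):=\lambda\mathsf x+(1-\lambda)\mathsf y=\mathsf z\qquad\text{and}\qquad \mathsf x+\mathsf y=b\mathsf x\mathsf y\quad(b\in\{\beta,2\beta\}).$$

Equality is $A(\mathsf x,\mathsf x)=\mathsf z$. Addition is $A(A(0,\mathsf x),A(\mathsf y,0))=A(A(0,\mathsf z),0)$.

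The second form with $b=\beta$ says that $\mathsf y=f(\mathsf x):=-\mathsf x/(1-\beta\mathsf x)$. The map $f$ is an involution and satisfies $f(\mathsf x)+f(-\mathsf x)=2f(\beta\mathsf x^2)$. Hence we can express $\beta\mathsf x^2$, by a variant of the squaring trick of [2]. A scaled inversion constraint now becomes $\beta(\mathsf x+\mathsf y)^2-\beta(\mathsf x-\mathsf y)^2=4\beta\varrho^2$. All auxiliary values are uniquely determined and lie in $[-R,R]$.

For type S, take $\lambda=\frac12$, introduce $\mathsf y'=-\mathsf y$ in each nonlinear equation, and split all equations into two inequalities.

For type H, three consecutive nonlinear equations with $b=\beta,2\beta,\beta$ map $\mathsf x$ to $-\mathsf x$. The reverse of a linear inequality is thus the same inequality on the negated variables. ∎

### 2.2 Levers and spots

A *lever* consists of a non-vertical line of slope $s$, a *pivot* $p$ on the line, and a *range* $I$ of numbers of size $O(R)$. It is either *upper* or *lower*. In *position* $\sigma$ it defines the closed halfplane $H(\sigma)$ bounded by the line through $p$ with slope $s+\sigma$. This halfplane lies below the line for an upper lever and above it for a lower lever. We call that side the *inner* side.

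A *spot* is a point, other than a pivot, where the boundaries of three halfplanes meet in distinct directions, such that the halfplanes cover the plane. Each halfplane is either a lever in position $0$ or a fixed *helper*.

Given positions of the levers, the spot is *satisfied* if its three halfplanes still cover the plane. Otherwise they leave uncovered a small open triangle at the spot. The *core* of a spot is a tiny disc around it with its helpers removed. We always choose $R$ last, so that the uncovered triangle lies in the core.

Each lever gets two *range spots*, one on either side of its pivot, each with two helpers. We translate these helpers by $O(R)$ so that one spot is satisfied exactly when $\sigma\ge\min I$, and the other exactly when $\sigma\le\max I$.

**Observation 6.** *Suppose that a convex polygon $Q$ contains the cores of both range spots of a lever and does not have the pivot in its interior. Then $Q\subseteq H(\sigma)$ for some $\sigma\in I$. If $Q$ is rational, $\sigma$ can be chosen rational.*

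Indeed, take a halfplane that contains $Q$ and has the pivot on its boundary. Since it contains both cores, it is $H(\sigma)$ with $\sigma\in I$.

**Lemma 7.**

(a) *Let three levers have their pivots on one vertical line, and let their lines satisfy $\ell_2=\lambda\ell_1+(1-\lambda)\ell_3$ and meet to the right of it. If levers $1$ and $3$ are upper and lever $2$ is lower, the spot is satisfied if and only if $\lambda\sigma_1+(1-\lambda)\sigma_3\ge\sigma_2$. Swapping the sides reverses the inequality. A helper counts as a lever in position $0$.*

(b) *Let an upper lever $1$ and a lower lever $2$ cross at $(x_0,y_0)$, and let $a_j=x_0-x(p_j)$. Let the helper have boundary $x-x_0=\chi(y-y_0)$, where $|\chi|$ is small. The spot is satisfied if and only if*
$$a_1\sigma_1(1-\chi s_2-\chi\sigma_2)\ \ge\ a_2\sigma_2(1-\chi s_1-\chi\sigma_1).$$

*Proof.* In (a), line $2$ must not pass above the crossing of lines $1$ and $3$. In (b), lever $j$ meets the helper's boundary at height $y_0+a_j\sigma_j/(1-\chi s_j-\chi\sigma_j)$, and lever $1$ must be at least as high there as lever $2$. ∎

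A lever may have a *scale* $\mu>0$, and its *value* is then $\sigma/\mu$. A lever that represents $\mathsf x$ has range $\mu I(\mathsf x)$.

## 3 Reduction for simple polygons

Let $\Psi$ be a system of type S with $m$ inequalities.

### 3.1 Pockets and notches

Start with the rectangle $[0,1]\times[-20,20]$, and let $\omega\ll1/m$. We attach *pockets* to the left wall and *notches* to the right wall, all disjoint and with mouths of length $\omega$. A pocket is a trapezoid of depth $\omega$ that widens to the left, with sides of slope $\pm20$. A notch is a rectangle of depth $\omega/100$.

Each pocket has two levers, aimed at or very near the centres of two notches. The lever aimed at the higher notch is upper and has the top corner of the mouth as its pivot. The other is lower and has the bottom corner as its pivot. We use the following notches and pockets.

* Each inequality has a notch at a height in $[-1,0]$.
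* Each variable $\mathsf x$ has a *low* notch at a height in $[-10,-9]$ and a *high* notch at a height in $[9,10]$. It also has a pocket at a height in $[4,5]$. The two *central* levers of this pocket go to these two notches and represent $-\mathsf x$.
* Each occurrence of $\mathsf x$ has a pocket at a height in $[0,1]$, whose two levers represent $\mathsf x$. The *main* lever goes to the notch of the inequality. The *leaf* lever goes to the low notch of $\mathsf x$ if the occurrence is upper, and to the high notch otherwise.

A main lever is thus upper exactly when its occurrence is. Scales are $1$ unless stated otherwise. We now place the spots.

**Linear inequalities.** Space the three main pivots equally, with that of $\mathsf z$ in the middle, and aim the levers at one point. By Lemma 7(a), this spot expresses the inequality.

**Nonlinear inequalities.** For $\mathsf x-\mathsf y+b\mathsf x\mathsf y\ge0$, first move the pivot of the main lever of $\mathsf y$, which is a corner of the polygon, to the left by $\Delta\ll\omega$. Then aim both main levers at the centre of the notch. In Lemma 7(b) we have $a_2=a_1+\Delta$. Give lever $2$ the scale $\frac{a_1(1-\chi s_2)}{a_2(1-\chi s_1)}$. In terms of values, the spot says
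$$\mathsf x-\mathsf y+\frac{\chi\Delta}{a_2(1-\chi s_1)}\,\mathsf x\mathsf y\ge0.$$
For small $\beta$, a small rational $\chi$ makes the coefficient equal to $b$.

**Pockets.** The two levers of a pocket cross inside it, to the left of both pivots. Put a spot with a vertical helper there. By Lemma 7(b), it says that the upper value is at most the lower value, provided that the leaf is given a suitable scale close to $1$.

**Variable notches.** Aim the leaves at distinct points of the central lever. At each such point put a spot whose helper is the middle line in Lemma 7(a). For a suitable $\lambda$ close to $\frac12$, the spot says that the leaf value plus the central value is at most $0$ in a low notch and at least $0$ in a high notch.

Finally, each lever gets its range spots, in generic position, in its pocket and in its notch. Call the polygon $\mathcal P_0$.

A solution of $\Psi$ gives positions that satisfy all spots. Conversely, suppose that the spots on the levers of $\mathsf x$ are satisfied, and let $\hat{\mathsf x}\in I(\mathsf x)$ be minus the value of the lower central lever. Chaining the inequalities above gives
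$$\text{every upper main value}\ \le\ \hat{\mathsf x}\ \le\ \text{every lower main value}.\tag{1}$$

The *chord* of a lever or helper is the maximal segment of its line in $\mathcal P_0$ that contains its spots. The construction has two properties.

1. A chord contains no spots except its own. It contains no corner except, for a lever, the pivot, whose two edges lie strictly on the outer side.
2. Every chord has a *private end*, which is not an end of another chord.

The first property needs checking only for the helpers in variable notches. Such a chord crosses the central lever once, and it reaches the left wall at a height in $(1.5,3.5)$, where there is no pocket. The second property holds after a generic perturbation of the edges of the pockets and notches that keeps their mouths fixed.

### 3.2 Adding spikes

A *spike* is a small triangle attached to the outside of an edge, and its far corner is its *tip*. Attaching a spike does not change visibility between existing points.

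**Lemma 8.** *We can attach $k=O(m)$ spikes to $\mathcal P_0$ and obtain a simple polygon $\mathcal P$ with the following properties.*

1. *No two tips see each other.*
2. *Each lever has a tip that sees no cores except those of its own spots. The other tips see no core.*
3. *If some positions satisfy all spots, then $k$ triangles cover $\mathcal P$.*

*Proof.* A *filler* is a triangle in $\mathcal P_0$ that avoids the spots, has its apex in the interior of an edge, and has its base on another edge. Its other two sides run through the interior of $\mathcal P_0$.

*Step 1: corners.* Cover a neighbourhood of each corner by two thin fillers, whose bases are short and end at that corner. This is possible because the interior angle is the union of two overlapping angles smaller than $\pi$.

Choose three generic directions. In each, draw the maximal segment through every corner and every spot. Only corners and spots lie on segments of all three directions. Thicken the segments through the corners to thin *bars*.

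*Step 2: helpers and levers.* Let $\eta$ be much smaller than the width of these bars. For a helper, put a tip on its line just behind the private end. Let it see a triangle of angle $\eta$ along the chord, on the helper's side.

For a lever, put a tip just behind the private end, at distance $\eta$ from the line on the inner side. Direct its two edges to two points of the chord that enclose the pivot and all spots. These two rays and the line in position $\sigma$ bound a triangle $T(\sigma)\subseteq\mathcal P$, which contains the spike.

Each of these tips sees only points within $O(\eta)$ of its chord. In particular, they do not see each other. Choose $r>0$ so that, within distance $r$ of each spot, each of its three triangles coincides with the corresponding halfplane.

*Step 3: trapezoids.* Thicken the segments through the spots to bars much thinner than $r$. In each direction, removing the bars leaves $O(m)$ trapezoids. Cut each of them along a diagonal into two fillers, and extend their bases slightly.

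A point missed by all these fillers lies in bars of all three directions, so it is very close to a corner or a spot. Together with Step 1, the fillers therefore cover $\mathcal P_0$ outside the discs of radius $r$. Choose the cores so small that the fillers avoid them.

By genericity, the apexes are distinct, none is an end of a base, and none is seen by a tip from Step 2. Each boundary point lies in $O(1)$ fillers.

*Step 4: tips for the fillers.* Push the apex of a filler slightly through its edge, opposite to an interior direction. This enlarges the filler and creates a spike whose tip sees, within $\mathcal P_0$, exactly the enlarged filler.

We do this in seven rounds: one for Step 1 and two for each direction. Within a round, no filler contains the apex of another.

Before treating a filler $F$ with apex $a$, consider the $O(1)$ earlier tips whose triangles contain $a$. Each such triangle covers a neighbourhood of the segment from $a$ towards its tip. Cut $F$ along those of these segments that run through it, and shrink the parts slightly away from the cuts. Separate their apexes along the edge, moving those of the two outermost parts outwards. Everything lost is covered by the earlier triangles. Now give each part a tip. These tips see no earlier tip, and they do not see each other.

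There are $O(m)$ tips, and each has one triangle containing its spike. If the spots are satisfied, these triangles also cover the discs of radius $r$. The final $O(R)$ translation of the range helpers affects none of this. ∎

### 3.3 Putting it all together

*Proof of Theorem 2.* If $\Phi$ is satisfiable, Lemma 8 gives a cover by $k$ triangles.

Now let $\Phi$ be a no-instance, and consider a convex cover with $k+e$ pieces. Choose one piece containing each tip. These pieces are distinct, so $e$ pieces remain. Each remaining piece meets cores in at most one pocket and one notch, which we call *spoiled*.

Call a variable *clean* if none of its levers enters a spoiled pocket or notch. At most $6e$ variables are not clean.

The core of an unspoiled spot is covered by the pieces at the tips of its levers. By Observation 6, each lever of a clean variable has a position whose halfplane contains its piece. These positions satisfy every unspoiled spot at which they are all defined, since otherwise part of its core would be uncovered.

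By (1) and monotonicity, the values $\hat{\mathsf x}$ satisfy every inequality whose variables are all clean. Hence $6de\ge\varepsilon_1m$. Since $k=O(m)$, we get $e=\Omega(k)$. ∎

## 4 Reduction for polygons with holes

Fix $\delta>0$, and let $\Psi$ be a system of type H with $m$ inequalities. For each inequality and each variable $\mathsf x$ in it, add a separate *guard* $\lambda\mathsf x+(1-\lambda)\mathsf x\ge\mathsf x$. Number the resulting inequalities $1,\dots,m'$, where $m'\le4m$. Put $\varepsilon=\varepsilon_1/10$.

### 4.1 Indices and patterns

Let $\Sigma=\{0,1,2,\star\}$. A *combinatorial line* in $\Sigma^n$ consists of four words that agree outside a nonempty *active set* $J\subseteq[n]$ and are constant on $J$, one for each letter. The density Hales–Jewett theorem [9] states that for every $\delta'>0$ and all large $n$, every subset of $\Sigma^n$ of density at least $\delta'$ contains a combinatorial line.

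Let $M,M',n$ be constants. A *slot* is a triple $s=(\tau_1<\tau_2<\tau_3)$ of *types* in $[M]$, and $S$ is the set of slots. Our main pieces correspond to the *indices*
$$i=(\tau,c,\nu,w)\in\mathcal I:=[M]\times[m']^S\times[M']^S\times(\Sigma^n)^S.$$
In slot $s$, index $i$ takes part in inequality $c_s$.

A *fibre* of slot $s$ is obtained by fixing $\nu$ and all $w_{s'}$ with $s'\ne s$. Two fibres of $s$ are *neighbours* if they differ only in $\nu_s$.

A *pattern* for inequality $\psi$ in a fibre is obtained by fixing some $c$ with $c_s=\psi$ and a combinatorial line for $w_s$. It consists of twelve indices, which we write as (type, letter), with the type in $s$.

**Lemma 9.** *There are $M,M',n$, depending only on $\delta$ and $\varepsilon$, with the following property. For every $A\subseteq\mathcal I$ of density at least $\delta$, some slot has two neighbouring fibres, each of which contains patterns inside $A$ for all but $\varepsilon m'$ inequalities.*

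*Proof.* Choose $t_0$ so that $(\delta^{t_0}/8)^{1/t}\ge1-\varepsilon$, where $t=\binom{t_0}3$. For large $M$, convexity gives $t_0$ types such that the set $B$ of triples $(c,\nu,w)$ that occur in $A$ with all these types has density at least $\delta_1=\delta^{t_0}/2$. We use only the $t$ slots formed by these types. Let $\delta_2=\delta_1/(4t)$.

For each such slot $s$, classify the triples by the values of $c_s$, $\nu$ and $(w_{s'})_{s'\neq s}$. Remove from $B$ all points that, for some slot, lie in a class where $B$ has density less than $\delta_2$. The remaining set $B'$ has density at least $\delta_1/2$.

For at least a $\delta_1/4$-fraction of the pairs $(\nu,w)$, the set $\{c:(c,\nu,w)\in B'\}$ has density at least $\delta_1/4$. This set lies in the product of its coordinate projections. For one of the $t$ slots, its projection therefore has density at least $1-\varepsilon$.

One slot $s$ works in this way for a $\delta_2$-fraction of all pairs $(\nu,w)$. If $M'>1/\delta_2$, two of these pairs differ only in $\nu_s$. They determine the two fibres.

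For each $c_s$ in one of the two projections, $B$ has density at least $\delta_2$ in the corresponding class. For some choice of the other coordinates of $c$, the admissible words $w_s$ thus have density at least $\delta_2$. For large $n$ they contain a combinatorial line. ∎

### 4.2 Lenses

Each index gets a thin convex *lens* along a line. The thickness is governed by a small parameter $\kappa$.

For each type let $C_\tau(x)=\tau+\kappa\alpha_\tau x$, where the $\alpha_\tau$ are generic. For a slot $s$, define $\lambda_s^0$ and $x_s$ by
$$\tau_2=\lambda_s^0\tau_1+(1-\lambda_s^0)\tau_3,\qquad -2x_s=\alpha_{\tau_2}-\lambda_s^0\alpha_{\tau_1}-(1-\lambda_s^0)\alpha_{\tau_3}.$$
The numbers $x_s$ are distinct. Choose $\gamma$ so that they are more than $4\gamma$ apart, and choose $L$ so that $(-L,L)$ contains all the intervals $U_s=[x_s-\gamma,x_s+\gamma]$.

Let $T_a(x)=\kappa(L^2+a^2/2-ax)$ be the tangent at $a$ to the parabola $\kappa(L^2-x^2/2)$. Among several such tangents, the lowest one at $x$ is the one with $a$ closest to $x$. Define
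$$\lambda_s=\lambda_s^0+\frac{2\kappa(L^2+x_s^2/2)}{\tau_3-\tau_1},\qquad 2u_s=C_{\tau_2}-\lambda_sC_{\tau_1}-(1-\lambda_s)C_{\tau_3}.\tag{2}$$
Then $u_s=T_{x_s}+O(\kappa^2)$. For small $\kappa$, the function $u=\min_su_s$ is therefore positive on $[-L,L]$ and equals $u_s$ on $U_s$. In slot $s$ we use the system $\Psi$ with $\lambda=\lambda_s$.

Next choose linear functions $g_{s,j},g^\star_{s,j}$ for $j\in[n]$, linear functions $h_{s,v}$ for $v\in[M']$, and constants $o_c\in[0,1]$. They are generic subject to the following conditions.

* The $g_{s,j}$ and $g^\star_{s,j}$ are close to $D(x-\xi)$, with separate generic roots $\xi$ in the right half of $U_s$ and with $D$ large. The sums $G_J=\sum_{j\in J}g_{s,j}$ and $G^\star_J=\sum_{j\in J}g^\star_{s,j}$ then have distinct roots in that half. Each sum takes all values in $[-M,M]$ within a tiny *window* around its root.
* The function $h_{s,v}$ is close to $vD'(x-x_s+\gamma/2)$, where $D'\gg D$.

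Let $\varphi_{s,j}$ map the letters $0,1,2,\star$ to $0$, $(1-\lambda_s)g_{s,j}$, $g_{s,j}$ and $g^\star_{s,j}$, respectively. The centre line of index $i$ is
$$\ell_i=C_\tau+o_c+\sum_s\Big(h_{s,\nu_s}+\sum_j\varphi_{s,j}(w_{s,j})\Big).$$
Its lens is $\{(x,y):|x|\le L,\ |y-\ell_i(x)|\le u(x)\}$, with one modification described below.

If $\tau$ belongs to slot $s$, some edges of the lens above $U_s$ become levers, depending on inequality $c_s$.

* For $\lambda\mathsf x+(1-\lambda)\mathsf y\ge\mathsf z$, the upper edges of types $\tau_1$ and $\tau_3$ represent $\mathsf x$ and $\mathsf y$. The lower edge of type $\tau_2$ represents $\mathsf z$.
* For $\mathsf x+\mathsf y-b\mathsf x\mathsf y\ge0$, the upper edges of types $\tau_1$ and $\tau_3$ represent $\mathsf x$ and $\mathsf y$. For the lower boundary of type $\tau_2$, we also include in the minimum $u$ the tangent $T_a$ at the root $a$ of each $G^\star_J$. This creates an edge spanning the window of $G_J^\star$. That edge is an *auxiliary lever* if $w_s$ equals $\star$ on $J$.
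* For the reverse nonlinear inequality, upper and lower are exchanged.

The levers that represent variables are *standard*. They have their pivots on the line $x=x_s$ and scale $\mu=1+\beta\nu_s$. Every index has a standard lever.

### 4.3 Spots

**Linear inequalities.** In each pattern, take the levers of $(\tau_1,0)$, $(\tau_2,1)$ and $(\tau_3,2)$. By (2), their lines satisfy the identity in Lemma 7(a) exactly. They meet in the window of $G_J$, and the spot there expresses the inequality.

**Nonlinear inequalities.** Consider $\mathsf x+\mathsf y-b\mathsf x\mathsf y\ge0$; the reverse case is symmetric. In each pattern, the auxiliary lever of $(\tau_2,\star)$ crosses the levers of $(\tau_1,0)$ and $(\tau_3,0)$ in the window of $G^\star_J$. Put a spot at both crossings, and number them so that their abscissas are $x_1>x_2$. Place the auxiliary pivot at the abscissa $x_0$ given by
$$r:=\frac{x_1-x_0}{x_1-x_s}=\frac{x_0-x_2}{x_2-x_s}>0.$$

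Shear so that the auxiliary lever is horizontal, and let the other two have slopes $s_1,s_2$. Use helpers with $\chi_j=t/s_j$ for a small number $t$. By Lemma 7(b), the two spots restrict the auxiliary position $\sigma_0$ by
$$\frac{-\sigma_2}{r(1-t)-\chi_2(1+r)\sigma_2}\ \le\ \sigma_0\ \le\ \frac{\sigma_1}{r(1-t)+\chi_1(1-r)\sigma_1}.$$
Give the auxiliary lever a sufficiently large range of size $O(R)$. Then a suitable $\sigma_0$ exists if and only if
$$\sigma_1+\sigma_2-\frac{t\,\Gamma}{r(1-t)}\sigma_1\sigma_2\ge0,\qquad\text{where }\Gamma=\frac{1+r}{s_2}-\frac{1-r}{s_1}.$$
As $\kappa\to0$, the slopes $s_1$ and $s_2$ become equal, so $\Gamma\neq0$. For small $\beta$, a small rational $t\ne0$ makes the coefficient $b/\mu$. This gives the desired inequality on values.

**Links.** Take two indices in neighbouring fibres of $s$ whose standard levers in $s$ represent the same variable, with lever $1$ upper and lever $2$ lower. These levers cross near $x_s-\gamma/2$. Put a spot there with
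$$\chi=\frac{\mu_2-\mu_1}{\mu_2s_1-\mu_1s_2}.$$
By Lemma 7(b), it says that the upper value is at most the lower value.

Finally, add range spots at generic abscissas, using the same two generic helper directions for all of them. A spot or pivot *belongs* to the indices of its levers.

**Lemma 10.** *In the limit $\kappa=0$, the lines $\ell_i$ are distinct, and each spot or pivot lies only on the lines of the indices to which it belongs.*

*Proof.* Regard $\ell_i$ as a formal linear combination of $1$ and the generic objects $o,g,g^\star,h$. Distinct indices give distinct vectors. Expanding the determinant shows that a third line passes through the crossing of two lines only if the three vectors are collinear.

The two vectors of a link differ in an $h$-coordinate, and those of a nonlinear spot differ in a $g^\star$-coordinate. These coordinates take only the values $0$ and $1$, so no third vector is collinear with them.

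For a linear spot, a collinear vector agrees with the pattern except in its type and on $J$. On $J$ it has a constant letter from $\{0,1,2\}$, and this letter determines the type. It is thus one of the three given vectors.

For fixed slopes, the abscissa of a crossing is a nonconstant affine function of the generic intercepts. A standard pivot has constant abscissa. For an auxiliary pivot, $x_0-x_s$ is the harmonic mean of two nonconstant affine functions that differ by a nonzero constant, so it is not affine. Hence pivots avoid crossings. Range spots avoid them by choice. ∎

Fix $\kappa$ small, and then $\beta$ small. The helpers of links and nonlinear spots are nearly vertical but not vertical. Consequently, no helper line passes through another spot or a pivot.

Changing $c$ only translates lines vertically and selects among constantly many lever arrangements. **The helpers therefore have only constantly many directions.**

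### 4.4 One copy of the polygon

We first place *blockers*, which are points outside all lenses and off all helper lines.

* For any two spots without a common index, put a blocker on the segment between them.
* For any three spots that are not collinear at $\kappa=0$, put a blocker inside their triangle.

Both are possible for small $\kappa$, by Lemma 10.

Choose two further generic directions, and take a large parallelogram $\mathcal B$ with sides in these directions. Through every spot, pivot and blocker, draw a bar of tiny width $\omega$ in each of the two directions. Two crossing bars meet in a *box*. By genericity, a box that is not centred at a spot or pivot lies either in the interior of a lens or outside all lenses.

We define three kinds of *strips* across $\mathcal B$:

* the parallelograms into which the bars of one direction cut the rest of $\mathcal B$;
* for each helper, a strip along its line that covers its side of the spot's box and extends beyond it, with width $O(\omega)$;
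* for each pivot, two such strips in the directions used for range helpers, which cover its box except for a wedge with apex at the pivot, lying strictly on the outer side of the lever.

Remove from $\mathcal B$ the interiors of the pivot boxes and of the boxes outside all lenses. Then add all strips back. Call the result $\mathcal P_0$. Every pivot lies on its boundary. Choose the cores much smaller than $\omega$, and finally choose $R$.

If $\Psi$ is satisfiable, put the levers in each slot in the positions given by a solution. The lenses remain convex and inside $\mathcal P_0$. The strips cover everything except parts of boxes, and those parts are covered by the lenses because all spots are satisfied. So $\mathcal P_0$ is covered by $|\mathcal I|$ lenses and the strips.

**Lemma 11.** *If $\Phi$ is a no-instance, covering all cores requires at least $(2-\delta)|\mathcal I|$ convex polygons in $\mathcal P_0$.*

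*Proof.* The blockers ensure that the spots whose cores are met by one piece have a common index. Indeed, any two of them share an index, and a third spot that does not belong to this index would span a blocked triangle with them. Assign every piece that meets a core to such a common index.

Because of the range spots, every index receives a piece. Let $A$ be the set of indices that receive exactly one. There are at least $2|\mathcal I|-|A|$ pieces, so suppose for a contradiction that $|A|\ge\delta|\mathcal I|$.

By Observation 6, the levers of the indices in $A$ have positions whose halfplanes contain the assigned pieces. If all indices of a spot are in $A$, only their pieces meet its core, so the spot is satisfied.

Let $F$ and $F'$ be the fibres given by Lemma 9. Suppose that a guard of $\mathsf x$ has a pattern inside $A\cap F'$. Let $\hat{\mathsf x}\in I(\mathsf x)$ be the value of its lower lever. One of its two upper levers has value at least $\hat{\mathsf x}$. The links now show that, in this slot, all upper levers of $\mathsf x$ in $A\cap F$ have values at most $\hat{\mathsf x}$, and all lower ones have values at least $\hat{\mathsf x}$. Give the remaining variables arbitrary admissible rational values.

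By monotonicity, this assignment satisfies every original inequality that has a pattern inside $A\cap F$ and whose guards have patterns inside $A\cap F'$. It thus violates at most $2\varepsilon m'<\varepsilon_1m$ inequalities, contradicting Lemma 5. ∎

### 4.5 Putting it all together

It remains to make the strips cheap. Let $v_1,\dots,v_q$ be their directions, where $q$ is a constant. Let $N$ be at least $1/\delta$ times the number of strips, and let $\Lambda$ be large. Translate $\mathcal P_0$ by each of the vectors
$$\sum_{j=1}^q n_j\Lambda^jv_j,\qquad (n_1,\dots,n_q)\in[N]^q.$$

A strip of direction $v_j$ has $N$ aligned copies in each row obtained by varying $n_j$. Replace these copies by their convex hull. For large $\Lambda$, this long strip meets no copy of $\mathcal B$ outside its row. The union $\mathcal P$ of all copies and long strips is a polygon with holes of polynomial size. It has at most $\delta N^q$ long strips.

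We claim that cores in different copies do not see each other. Suppose that a segment in $\mathcal P$ joins two of them, and let $j$ be the largest coordinate in which the copies differ. The direction of the segment is within $O(1/\Lambda)$ of $\pm v_j$, where the implied constants are independent of $\Lambda$.

The copies of $\mathcal B$ and the strips of other directions contain only $O(1)$ of its length. Outside the strips of direction $v_j$, the segment therefore moves only $O(1/\Lambda)$ transversally to $v_j$. These strips are separated by gaps, so it meets exactly one of them, and both of its ends are within $O(1/\Lambda)$ of that strip.

Cores lie outside all strips, so the two ends are on opposite sides of the strip. But the only strips next to a core are helper strips, and these have cores on one side only. This proves the claim.

If $\Phi$ is satisfiable, $\mathcal P$ has a cover of size at most $(1+\delta)|\mathcal I|N^q$. If $\Phi$ is a no-instance, Lemma 11 applies to each copy separately, and every cover has size at least $(2-\delta)|\mathcal I|N^q$. Since $\delta$ is arbitrary, this proves the hardness part of Theorem 3.

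For the lower bound in Corollary 4, start with the constraints $\mathsf x\mathsf y=1$ and $\mathsf y+\mathsf y=\mathsf x$. They are satisfiable, but not rationally, so every rational assignment violates at least a $1/m$-fraction of $\Psi$. Run the construction with $\varepsilon_1=1/m$. For rational pieces, the assignment in the proof of Lemma 11 is rational. The same lower bound therefore holds for rational covers.

## 5 Rounding a cover

**Theorem 12.** *Fix $L\ge1$. If a polygon $\mathcal P$ of bit size $n$ has a convex cover of size $k$, then it has one of size at most $(2+2/L)k$ whose corners are rational with bit length $n^{O(1)}$.*

Such a cover can be guessed and verified in polynomial time, which completes the proof of Theorem 3. Taking $L>2k$ completes the proof of Corollary 4.

The rounding in [7] uses up to three pieces for each original piece. We use two, and show that the small region they may miss is covered by pieces that start further to the left.

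### 5.1 Rounding one piece

We may assume that $k=O(n)$ and that the pieces are maximal convex subsets of $\mathcal P$ with nonempty interior. Separating such a piece from each edge of $\mathcal P$ shows that it is a polygon with $O(n)$ edges.

Call an edge of a piece *loose* if its line does not contain two corners of $\mathcal P$. A loose edge has a corner of $\mathcal P$, its *pivot*, in its relative interior. Otherwise the piece could be enlarged there.

Let $V_0$ be the set of corners of $\mathcal P$. Let $\mathcal A_i$ consist of the lines through a point of $V_0$ and another point of $V_i$, and let $V_{i+1}\supseteq V_i$ be the vertex set of $\mathcal A_i$. For $i\le L+1$, these sets have polynomial size and bit length.

After a rational rotation, there is $K=2^{n^{O(1)}}$ with the following properties.

* All coordinates in $V_{L+1}$ are at most $K$ in absolute value, as are the slopes of the edges of the pieces and of the lines of $\mathcal A_L$.
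* Distinct points of $V_{L+1}$ have abscissas at least $1/K$ apart.
* A point of $V_{L+1}$ has distance $0$ or at least $1/K$ from each line of $\mathcal A_L$.

Fix a level $i\le L$ and a small angle $\eta$. Traverse the boundary of a piece $Q$ counterclockwise, and let $e$ be a loose edge. Let $W_e^+$ be the open wedge at its pivot, between consecutive lines of $\mathcal A_i$, that contains the forward half of $e$. Let $W_e^-$ be the opposite wedge.

Turn the halfplane of $e$ about the pivot, in each direction, by an angle in $[2\eta,3\eta]$ to a rational slope of short description. Stop early on reaching a line of $\mathcal A_i$. This gives a halfplane $H_e^+$ that gains area in $W_e^+$, and a halfplane $H_e^-$ that gains area in $W_e^-$. If $e$ already lies on a line of $\mathcal A_i$, we do not turn it and let its wedges be empty.

A *rounding* of $Q$ is obtained by choosing a sign for each loose edge. It is the intersection of the chosen halfplanes with all halfplanes that contain $Q$ and are bounded by lines of $\mathcal A_i$.

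Each edge of $\mathcal P$ is weakly separated from $Q$ by its own line or by the line of an edge of $Q$. No turn passes over a corner of $\mathcal P$, so the interior of a rounding avoids $\partial\mathcal P$. We keep the roundings that lie in $\mathcal P$.

For two points in the same open cell of $\mathcal A_i$, let $d(q,q')$ be the largest angle $qpq'$ over all $p\in V_0$. Suppose that $q'\in Q$ and $d(q,q')\le\eta$.

* If the cell lies in neither wedge of $e$, then $q\in H_e^+\cap H_e^-$.
* If it lies in $W_e^+$, then $q\in H_e^+$. Moreover, $q\in H_e^-$ unless $q$ is within angle $3\eta$ of the forward ray of $e$. The symmetric statement holds for $W_e^-$.

A wedge contains no pivot. Hence $Q\cap W_e^+$ lies strictly beyond the segment joining the pivot of $e$ to the next pivot, and similarly for $W_e^-$ and the previous pivot. So the cell lies in at most two wedges. If it lies in two, they are $W_e^+$ and $W_{e'}^-$ for consecutive loose edges $e,e'$.

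We take two roundings with opposite, alternating signs. If the number of loose edges is even or is one, then $q$ lies in one of them. Otherwise, let the alternation fail at the pair $e,e'$ whose pivots enclose the leftmost corner of $Q$. Then $q$ can be missed only if
$$q\in W_e^+\cap W_{e'}^-,\qquad q\notin H_e^-,\qquad q\notin H_{e'}^+.\tag{3}$$
A third rounding, with signs $+$ at $e$ and $-$ at $e'$, covers these points.

Suppose that (3) holds. Then $q$ is within angle $3\eta$ of the forward ray of $e$ and of the backward ray of $e'$. If both edges were on the upper boundary of $Q$, or both on the lower boundary, these rays would point away from each other in the $x$-direction. So $e$ is an upper edge, $e'$ is a lower edge, and $q$ lies to the left of all pivots.

The vertical gap between the two lines is at most $K^{O(1)}\eta$ at $q$. It is at least $K^{-O(1)}$ at some pivot, because three non-collinear pivots lie between the lines. Hence the slope of $e$ exceeds that of $e'$ by at least $K^{-O(1)}$. The lines meet in a point $X(Q)$ satisfying
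$$|q-X(Q)|\le K^{O(1)}\eta,\qquad x(X(Q))\le\min\{x(p):p\in Q\}.\tag{4}$$
The point $X(Q)$ does not depend on $i$ or $\eta$. If it is undefined, two roundings suffice.

### 5.2 Rounding all pieces

*Proof of Theorem 12.* Let $\delta_1=K^{-C}$ for a sufficiently large constant $C$, and let $\delta_{i+1}=\delta_i^{2k+2}$. Call $Q$ *bad at level $i$* if $X(Q)$ is within $\delta_i$ of $V_{i+1}$ but not within $\delta_{i+1}$ of $V_i$.

At most one point $v\in V_{L+1}$ is within $\delta_1$ of $X(Q)$. Being bad at level $i$ requires $v\in V_{i+1}\setminus V_i$ or $\delta_{i+1}<|X(Q)-v|\le\delta_i$. So each piece is bad at no more than two levels. Fix a level $i\in[L]$ with at most $2k/L$ bad pieces, and write $\delta=\delta_i$, $\zeta=\delta_{i+1}$ and $V=V_{i+1}$.

Define the *key* of $Q$ as the minimum of the numbers $x(p)$ for $p\in Q$ and $x(v)-2\zeta$ for $v\in Q\cap V$. Number the pieces $Q_1,\dots,Q_k$ by nondecreasing key. Round $Q_j$ with $\eta_j=\delta^{2j}$, using three roundings if it is bad and two otherwise. The number of pieces and their bit lengths are as claimed.

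It suffices to show that a generic point $q\in\mathcal P$ is covered. Let $j$ be minimal such that $Q_j$ contains a point $q'$ in the cell of $q$ with $d(q,q')\le\eta_j$. Suppose that the roundings of $Q_j$ miss $q$. Then $Q_j$ is not bad, and (3) and (4) hold with $X=X(Q_j)$.

We find a point $q''$ in the same cell that satisfies $d(q,q'')\le\eta_j/\delta^2$ and lies in a piece of smaller key. This contradicts the minimality of $j$. Note that the key of $Q_j$ is at least $x(X)-2\zeta$.

*Case 1: $X$ is farther than $\delta$ from $V$.* Then $q$ is at least $\delta/2$ from all vertices of its cell and from all corners of $\mathcal P$. The sides of the cell have slopes at most $K$ in absolute value. Moving $q$ a distance $K^{O(1)}\eta_j$ towards the leftmost vertex therefore gives a point $q''$ with $x(q'')<x(X)-2\zeta$. Any piece containing $q''$ has a smaller key, and $d(q,q'')\le K^{O(1)}\eta_j/\delta$.

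In the remaining cases, $|X-v|\le\zeta$ for some $v\in V_i$. The ray from $v$ through $q$ stays in the cell of $q$ for a length of at least $1/K$. Moving along it does not change the direction from $v$, and all other corners are at least $1/K$ from $v$. Hence all its points $q''$ within $K^{O(1)}\eta_j$ of $v$ satisfy $d(q,q'')\le K^{O(1)}\eta_j$.

*Case 2: $v\notin Q_j$.* Some piece contains $v$ and points $q''$ of the ray arbitrarily close to $v$. Its key is at most $x(v)-2\zeta$. All points of $Q_j$ have abscissa at least $x(v)-\zeta$, so all points of $Q_j\cap V$ lie strictly to the right of $v$. The key of $Q_j$ thus exceeds $x(v)-2\zeta$.

*Case 3: $v\in Q_j$.* No turn passes over a point of $V_i$, so $v\in H_e^-\cap H_{e'}^+$. By (3), $q$ lies in neither halfplane. The complement of their union is a wedge that opens to the left, with sides of slope $O(K)$ in absolute value, and $v$ lies in the opposite wedge. Therefore $x(v)-x(q)\ge|q-v|/O(K)$. Following the ray to distance $K^{O(1)}\eta_j$ gives a point $q''$ with $x(q'')<x(v)-3\zeta\le x(X)-2\zeta$. Any piece containing it has a smaller key. ∎

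## 6 Concluding remarks

For polygons with holes, and assuming $\mathsf{NP}\ne\exists\mathbb R$, Theorem 3 decides membership of $\rho$-Gap-MCC in $\mathsf{NP}$ for every ratio except $\rho=2$. At that ratio Corollary 4 provides a rational cover, but we have no polynomial bound on its bit length.

For simple polygons we have not determined the threshold. Theorems 2 and 12 place it between $1+\varepsilon$ and $2$. The construction in Section 4 uses holes both as pivots and to keep one extra piece from reaching many spots, so closing this gap seems to require a different idea.
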